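\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sr}{\mathsf r}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\title{A short proof of the local laws and edge statistics\\ of deformed rectangular matrices}
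\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_t=Y+\sqrt tX$, where $Y$ is a deterministic $p\times n$ matrix whose spectrum has a square root edge on the scale $\eta_*$, $X$ has independent centered entries of variance $n^{-1}$, and $\sqrt{\eta_*}\ll t\ll1$. Ding and Yang proved anisotropic and averaged local laws for $Y_t$ near the right edge, and deduced eigenvalue rigidity, eigenvector delocalization and edge universality. We give a short and self-contained proof of these results. We scale the given noise up from zero while the spectral parameter moves along a characteristic, and obtain both local laws from one differential inequality. The proof of the local laws uses no Gaussian model, comparison argument, stability analysis, fluctuation averaging or induction on scales. It also gives somewhat sharper bounds, and the assumption of vanishing third moments is needed only for edge universality.
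\end{abstract}

\section{Introduction}

Signal-plus-noise matrices with a signal of large rank arise in wireless communications and in high-dimensional statistics. They have the form
\begin{equation}\label{model}
Y_t=Y+\sqrt tX,
\end{equation}
with a deterministic signal $Y\in\R^{p\times n}$, a random noise $X$, and a noise level $t>0$. The limiting spectral distribution of $Y_tY_t^\top$ was determined and analyzed in \cite{DS,DS2,VLM}. Ding and Yang \cite{DY} studied the right edge of the spectrum for small $t$, under a regularity condition taken from \cite{LY}. In this regime the deterministic approximation of the resolvent has norm as large as $t^{-2}$. Their main result is a pair of sharp local laws, from which rigidity, delocalization and edge universality follow.

The proof in \cite{DY} has three stages. The first is a detailed study of the self-consistent equation and its stability. The second treats Gaussian noise by Schur complements, fluctuation averaging and a polynomialization argument. The third passes to general noise by the self-consistent comparison method of \cite{KY}, with an induction on scales. Hu, Hu and Bai \cite{HHB} recently treated noncentral sample covariance matrices by a cumulant expansion and a stability analysis. They work at edges where the deterministic approximation is bounded, which excludes the present regime.

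Stability analysis can be avoided by the method of characteristics, which goes back to Pastur \cite{Pa} and was developed on local scales in \cite{HL,SW,AH}, among other works. This method normally adds a Brownian motion to the matrix. The zigzag strategy \cite{CES} starts from a global law, and then alternates between adding a Gaussian component and removing it by comparison. The result closest to ours is due to Cipolloni, Erd\H{o}s and Henheik \cite{CEH}. They use this strategy for Hermitian matrices $H_0+\lambda W$ with arbitrary $H_0$ and $\lambda$, and obtain local laws with weights of the same kind as ours and with no third moment condition. Flows that lead directly to a non-Gaussian law were constructed by von Soosten and Warzel \cite{SW} for Wigner matrices whose entries have a density, and by Henheik and Knowles \cite{HK} for Erd\H{o}s--R\'enyi graphs.

In this paper we use no stochastic process. We follow the path $Y+\sqrt{st}X$, $0\le s\le1$, with the given matrix $X$. Along the characteristic, the resolvent starts exactly at its deterministic approximation, so no global law is needed. By Taylor's formula, expectations evolve according to the heat operator, up to an error involving third derivatives. Three observations then complete the argument.
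\begin{itemize}
\item As a function of one entry of $X$, a linear functional of the resolvent is a ratio of two quadratic polynomials. Consequently the third order error is bounded by the same two Hilbert--Schmidt norms as the second order terms.
\item All the quantities to be estimated can be put into one truncated moment function. The a priori bounds hold wherever this function is not constant, which replaces stopping times and bootstrapping.
\item The same estimate, applied a second time, excludes outliers. The improved law outside the spectrum then follows from the maximum principle.
\end{itemize}
Taylor (or cumulant) expansions of expectations are a standard tool for resolvents \cite{KKP,HKR}, and were combined with an interpolation in \cite{BvH}. The passage to very small scales by monotonicity is also standard \cite{BK}, and our proof of edge universality follows the Green function comparison of \cite{EYY}. Apart from classical analysis, we use two external results: the existence of the limiting distribution \cite{DS}, and a crude bound on $\|X\|$. No statement of \cite{DY} is used.

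Section \ref{sec_main} contains the results. In Section \ref{sec_free} we prove the required deterministic estimates. The local laws are proved in Section \ref{sec_local}, whose core is Proposition \ref{prop_flow}, and the edge statistics in Section \ref{sec_edge}.

\medskip
\noindent{\bf Convention.} Constants $c,C>0$ do not depend on $n$, and $n$ is large. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. An event holds \emph{with high probability} if its complement has probability $O(n^{-D})$ for every $D$. We write $\xi\prec\zeta$ if for every $\e>0$ we have $|\xi|\le n^\e\zeta$ with high probability, uniformly in all deterministic parameters. Our resolvents are $n^C$-Lipschitz in the spectral parameter, so by a net argument such bounds hold simultaneously for all spectral parameters. For a matrix $A$ we set $A_{uv}=u^\top Av$ and $\im A=(A-A^*)/2\ii$.

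\section{Main results}\label{sec_main}

\subsection{The model and rectangular free convolution}

We assume that $c\le c_n:=p/n\le1$, and that the entries of $X$ are real and independent with
\begin{equation}\label{moments}
\E x_{ij}=0,\qquad \E x_{ij}^2=n^{-1},\qquad \E|\sqrt nx_{ij}|^k\le C_k\quad\text{for all }k\in\mathbb N.
\end{equation}
Truncation and the matrix Bernstein inequality \cite{Tr} give the standard bound $\|X\|\prec1$. Let $\mu_0$ be the empirical spectral distribution of $YY^\top$, $m_0$ its Stieltjes transform, and $\lambda_+=\|Y\|^2$.

\begin{definition}\label{def_reg}
Let $n^{-2/3}\le\eta_*\le1$. The matrix $Y$ is \emph{$\eta_*$-regular} if, for some constants $c_V,C_V>0$, we have $2c_V\le\lambda_+\le C_V$ and
\[
\im m_0(E+\ii\eta)\sim\sqrt{\lambda_+-E+\eta}\qquad\text{for}\quad \lambda_+-c_V\le E\le\lambda_+,\quad \eta_*+\sqrt{\eta_*(\lambda_+-E)}\le\eta\le10.
\]
\end{definition}

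The definition in \cite{DY} also contains a condition for $E>\lambda_+$, which we do not need. Throughout the paper we assume that $Y$ is $\eta_*$-regular and that, for a constant $\e_0>0$,
\begin{equation}\label{trange}
n^{\e_0}\eta_*\le t^2\le n^{-\e_0}.
\end{equation}
In particular $t\ge n^{-1/3+\e_0/2}$. By Dozier and Silverstein \cite{DS}, applied with the measure $\mu_0$ and the ratio $c_n$, there is a probability measure $\rho_t$ on $[0,\infty)$ whose Stieltjes transform $m_t$ satisfies
\begin{equation}\label{sce}
m_t=\int\frac{\mu_0(\dd x)}{x(1+c_ntm_t)^{-1}-(1+c_ntm_t)z+t(1-c_n)},\qquad z\in\C_+.
\end{equation}
This measure is the rectangular free convolution of $\mu_0$ with the Marchenko--Pastur law. Let $\lambda_{+,t}$ be the supremum of its support. For $z=E+\ii\eta$ we set $\kappa=|E-\lambda_{+,t}|$, $\underline m_t=c_nm_t-(1-c_n)/z$, and
\[
\Pi(z)=\begin{pmatrix}-z(1+t\underline m_t)I_p&z^{1/2}Y\\ z^{1/2}Y^\top&-z(1+c_ntm_t)I_n\end{pmatrix}^{-1},\qquad
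\varpi(z)=\begin{cases}t^2+\eta+t\sqrt{\kappa+\eta},&E\le\lambda_{+,t},\\ t^2+\kappa+\eta,&E>\lambda_{+,t}.\end{cases}
\]
Our spectral domain is $\mathcal D=\{E+\ii\eta:\ \kappa\le3c_V/4,\ n^{-2}\le\eta\le10\}$.

\begin{lemma}\label{lem_edge}
We have $\lambda_{+,t}=\lambda_++O(\sqrt t)$. On $[\lambda_{+,t}-4c_V/5,\lambda_{+,t}]$ the measure $\rho_t$ has a density comparable to $\sqrt{\lambda_{+,t}-E}$. For $z\in\mathcal D$,
\[
\im m_t(z)\sim\im\sqrt{z-\lambda_{+,t}},\qquad \|\Pi(z)\|\lesssim\varpi(z)^{-1}.
\]
\end{lemma}

Note that $\im\sqrt{z-\lambda_{+,t}}$ is comparable to $\sqrt{\kappa+\eta}$ for $E\le\lambda_{+,t}$, and to $\eta/\sqrt{\kappa+\eta}$ for $E\ge\lambda_{+,t}$.

\subsection{Local laws and edge statistics}

Define
\[
H=\begin{pmatrix}0&Y_t\\Y_t^\top&0\end{pmatrix},\quad G(z)=(z^{1/2}H-z)^{-1},\quad m(z)=\frac1p\tr(Y_tY_t^\top-z)^{-1},\quad \Psi(z)=\sqrt{\frac{\im m_t}{n\eta}}+\frac1{n\eta}.
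\]

\begin{theorem}\label{thm_local}
Suppose that \eqref{moments} and \eqref{trange} hold and that $Y$ is $\eta_*$-regular. Then we have the following estimates, uniformly in $z\in\mathcal D$.
\begin{itemize}
\item[(1)] {\bf (Anisotropic local law)} For deterministic $u,v\in\C^{p+n}$,
\begin{equation}\label{aniso}
|u^\top(G-\Pi)v|\prec\big(t\Psi+\sqrt{t/n}\big)\|\Pi u\|\|\Pi v\|.
\end{equation}
\item[(2)] {\bf (Averaged local law)} We have
\begin{equation}\label{aver}
|m-m_t|\prec\frac1{n\eta}.
\end{equation}
If $E\ge\lambda_{+,t}$ and $\kappa+\eta\ge n^{-2/3+\vartheta}$ for a constant $\vartheta>0$, then
\begin{equation}\label{averout}
|m-m_t|\prec\frac1{n(\kappa+\eta)}.
\end{equation}
\end{itemize}
\end{theorem}

Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $Y_tY_t^\top$, and let $\boldsymbol\xi_k,\boldsymbol\zeta_k$ be the corresponding left and right singular vectors of $Y_t$. Set $\gamma_k=\sup\{x:\rho_t((x,\infty))>(k-1)/p\}$. Let $z_k=\gamma_k+\ii\eta_l$, where $\eta_l\equiv\eta_l(\gamma_k)$ solves $n\eta_l\big(t+\sqrt{\lambda_{+,t}-\gamma_k+\eta_l}\big)=1$. We regard $\R^p$ and $\R^n$ as the two coordinate subspaces of $\R^{p+n}$.

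\begin{theorem}\label{thm_edge}
Under the assumptions of Theorem \ref{thm_local}, the following hold.
\begin{itemize}
\item[(1)] {\bf (Rigidity)} If $\gamma_k>\lambda_{+,t}-c_V/2$, then $|\lambda_k-\gamma_k|\prec n^{-2/3}k^{-1/3}$.
\item[(2)] {\bf (Delocalization)} For the same $k$ and deterministic $u\in\R^p$, $v\in\R^n$,
\[
|u^\top\boldsymbol\xi_k|^2\prec\frac tn\|\Pi(z_k)u\|^2,\qquad |v^\top\boldsymbol\zeta_k|^2\prec\frac tn\|\Pi(z_k)v\|^2.
\]
\item[(3)] {\bf (Edge universality)} Suppose also that $\E x_{ij}^3=0$, and let $\bP^G$ refer to Gaussian $X$. There is a constant $c>0$ such that $\widehat\lambda=n^{2/3}(\lambda_1-\lambda_{+,t})$ satisfies
\[
\bP^G(\widehat\lambda\le x-n^{-c})-n^{-c}\le\bP(\widehat\lambda\le x)\le\bP^G(\widehat\lambda\le x+n^{-c})+n^{-c},\qquad x\in\R.
\]
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.7, 2.11 and 2.13 of \cite{DY}, in the numbering of the 2020 preprint. The domains used there lie in $\mathcal D$, and the outer one satisfies the condition for \eqref{averout}. Their anisotropic law for Gaussian noise is \eqref{aniso} for the vectors $\Pi^{-1}u$ and $\Pi^{-1}v$. For general noise they assume $\E x_{ij}^3=0$ and obtain the error $\Phi\|u\|_\Pi^{1/2}\|v\|_\Pi^{1/2}$ for unit vectors, where $\Phi=(t\Psi+\sqrt{t/n})/\varpi$ and $\|u\|_\Pi\ge\|\Pi u\|$. This follows from \eqref{aniso} and $\|\Pi\|\lesssim\varpi^{-1}$. Their versions of \eqref{averout} and of rigidity have additional error terms. Their delocalization bound is $\eta_l(\im\Pi_{uu}+\Phi\|u\|_\Pi)$ at $z_k$. It follows from ours because $\eta_l\Phi\ge t/(n\varpi)$ and the diagonal blocks of $\Pi$ have nonnegative imaginary parts. We do not treat their Theorem 2.10, a variant for a signal that itself obeys a local law, which was prepared for a companion paper.
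\end{remark}

\section{Analysis of rectangular free convolution}\label{sec_free}

\subsection{Basic estimates}

We work with the variable $w=z^{1/2}$. Recall that if $h$ is analytic on $\C_+$ and $\im h\ge0$, then the Nevanlinna representation gives
\begin{equation}\label{nev}
y\im h(x+\ii y)\ \text{is nondecreasing in }y,\qquad \frac{\im h(x+\ii y)}y\ \text{is nonincreasing in }y,\qquad |h'(w)|\le\frac{\im h(w)}{\im w}.
\end{equation}
The functions
\[
g_1(w)=c_nw\,m_t(w^2),\qquad g_2(w)=g_1(w)-(1-c_n)/w
\]
are of this kind. Indeed, $g_1/c_n$ is the Stieltjes transform of the law of $\pm\sqrt x$, where $x$ has law $\rho_t$ and the sign is uniform. Let $P_1,P_2$ be the projections onto $\R^p$ and $\R^n$. We use the indices $i\le p$, $\mu>p$, and $\fa,\fb\le p+n$. For $s\in[0,1]$, define the \emph{characteristic}
\[
\Omega_s=\omega_1(s)P_1+\omega_2(s)P_2,\qquad \omega_1(s)=w+(1-s)tg_2,\qquad\omega_2(s)=w+(1-s)tg_1,
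\]
and set
\[
H_0=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix},\qquad M=(H_0-\Omega_0)^{-1}=w\Pi,\qquad \zeta=\omega_1(0)\omega_2(0).
\]
The following parameters are used throughout:
\[
\varrho=\im g_1,\qquad \eta_s=\im w+(1-s)t\varrho,\qquad \theta_s=\frac{\eta_0}{\eta_s},\qquad \tau=\sqrt{\frac tn},\qquad \beta_\fa=\tau\|Me_\fa\|.
\]
Thus $\eta_1=\im w$, and $\eta_s$ decreases linearly from $\eta_0$ to $\eta_1$.

Assume from now on that $\re w\ge\sqrt{c_V}$. Since $\im(g_2-g_1)=(1-c_n)\eta_1/|w|^2$, we have $\eta_s\le\im\Omega_s\le(1+Ct)\eta_s$. Let $R=(\widetilde H-\Omega_s)^{-1}$, where $\widetilde H$ is real symmetric with vanishing diagonal blocks. Then $R=R^\top$, $\|R\|\le1/\eta_s$, and the Ward identity $\im R=R^*(\im\Omega_s)R$ gives
\begin{equation}\label{ward}
\eta_sR^*R\le\im R\le(1+Ct)\eta_sR^*R.
\end{equation}
Subtracting the traces of the two diagonal blocks of $(\widetilde H-\Omega_s)R=I$, we get
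\begin{equation}\label{traces}
\omega_1(s)\tr P_1R-\omega_2(s)\tr P_2R=n-p=n\big(\omega_1(s)g_1-\omega_2(s)g_2\big).
\end{equation}

\begin{lemma}\label{lem_basic}
We have $n^{-1}\tr P_jM=g_j$ for $j=1,2$, and
\begin{equation}\label{basic}
\sum_\fa\beta_\fa^2\lesssim1,\qquad\|\Omega_s-w\|\lesssim\sqrt t,\qquad\omega_1(s)/\omega_2(s)=1+O(t).
\end{equation}
\end{lemma}

\begin{proof}
Block inversion gives
\begin{equation}\label{Mblock}
M=\begin{pmatrix}\omega_2(0)(YY^\top-\zeta)^{-1}&(YY^\top-\zeta)^{-1}Y\\ Y^\top(YY^\top-\zeta)^{-1}&\omega_1(0)(Y^\top Y-\zeta)^{-1}\end{pmatrix}.
\end{equation}
Equation \eqref{sce} reads $g_1=c_n\omega_2(0)m_0(\zeta)$, which is the claim for $j=1$. The case $j=2$ follows from \eqref{traces}. By \eqref{ward}, $\sum\beta_\fa^2\le t\im(g_1+g_2)/\eta_0\lesssim1$. The Cauchy--Schwarz inequality then gives $|g_j|\le(n\tau)^{-1}\sum\beta_\fa\lesssim t^{-1/2}$. Finally, $\omega_1(s)-\omega_2(s)=-(1-s)t(1-c_n)/w$.
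\end{proof}

\subsection{Behavior of $\zeta$ near the edge}

Define
\[
J(\zeta)=\int\frac{\mu_0(\dd x)}{|x-\zeta|^2},\qquad q(\zeta)=1-c_ntm_0(\zeta),\qquad \Phi_t(\zeta)=\zeta q(\zeta)^2+(1-c_n)t\,q(\zeta),
\]
and let $\sd(\zeta)$ be the distance from $\zeta$ to $(-\infty,\lambda_+]$. Consider bounded $z\in\C_+$ with $\re z\ge\lambda_+-7c_V/8$, and let $\zeta=\zeta(z)$. The equation for $g_1$ says that $q(\zeta)=w/\omega_2(0)$. Together with \eqref{ward}, \eqref{basic} and \eqref{Mblock}, this gives
\begin{equation}\label{zeta}
\begin{gathered}
\Phi_t(\zeta)=z,\qquad \zeta=z+O(\sqrt t),\qquad q(\zeta)=1+O(\sqrt t),\\
\im\zeta\sim\eta_0=\eta_1+t\varrho,\qquad \varrho\sim\eta_0J(\zeta),\qquad tJ(\zeta)\lesssim1.
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{Jest}
J(\zeta)\sim|\zeta-\lambda_+|^{1/2}/\sd(\zeta),\qquad \sd(\zeta)\gtrsim t^2.
\end{equation}
Suppose first that $\re\zeta\le\lambda_+$. If $\im\zeta\ge\eta_*+\sqrt{\eta_*(\lambda_+-\re\zeta)}$, the first estimate is Definition \ref{def_reg} (it is trivial when $\im\zeta>10$). Smaller values of $\im\zeta$ cannot occur: $J$ is decreasing in $\im\zeta$, so they would give $J(\zeta)\gtrsim\eta_*^{-1/2}\gg t^{-1}$. The case $\re\zeta>\lambda_+$ reduces to the previous one, because then $J(\zeta)\sim J(\lambda_++\ii|\zeta-\lambda_+|)$. The first estimate and $tJ\lesssim1$ give $\sd\gtrsim t\,\sd^{1/2}$, which is the second. The same comparison shows that
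\begin{equation}\label{Jreal}
J(\lambda_++y)\lesssim y^{-1/2},\qquad y\ge\eta_*.
\end{equation}
Since $\zeta$ stays away from the support of $\mu_0$, the relations \eqref{zeta} and \eqref{Jest} pass to boundary values on the real axis.

\begin{proof}[Proof of Lemma \ref{lem_edge}]
{\bf Step 1: location of the edge.} If $\re w\ge\|Y\|+C\sqrt t$ with $C$ large, then $\re(\Omega_0-H_0)\ge2\sqrt t$, so $\|M\|^2\le1/(4t)$. Now \eqref{ward} gives $\varrho\le\eta_0/(2t)$, that is, $\varrho\le\eta_1/t$. Hence $\lambda_{+,t}\le\lambda_++C\sqrt t$. For real $E>\max\{\lambda_{+,t},\lambda_+-c_V/2\}$ the number $\zeta(E)$ is real, so \eqref{Jest} gives $\zeta(E)\ge\lambda_++ct^2$. Since $\zeta(E)=E+O(\sqrt t)$, it follows that $\lambda_{+,t}\ge\lambda_+-C\sqrt t$.

The function $\zeta(E)$ is increasing for $E>\lambda_{+,t}$. Let $\zeta_+$ be its limit at $\lambda_{+,t}$, so that $\Phi_t(\zeta_+)=\lambda_{+,t}$. We must have $\Phi_t'(\zeta_+)=0$. Otherwise the local inverse of $\Phi_t$ would continue $\zeta$, and hence $m_t=m_0(\zeta)/q(\zeta)$, to a real analytic function near $\lambda_{+,t}$, which is a point of the support. Writing $q_+=q(\zeta_+)$, we obtain
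\[
q_+^2=\big(2\zeta_+q_++(1-c_n)t\big)I_+,\qquad I_+:=c_ntJ(\zeta_+).
\]
Thus $I_+\sim1$, and $\zeta_+-\lambda_+\sim t^2$ by \eqref{Jest}.

{\bf Step 2: an exact factorization.} For $\zeta=\zeta(z)$, let $r=|\zeta-\zeta_+|$ and
\[
I=c_nt\int\frac{\mu_0(\dd x)}{(x-\zeta)(x-\zeta_+)},\qquad h=\int\frac{\nu(\dd x)}{\zeta-x},\qquad \nu(\dd x)=\frac{\mu_0(\dd x)}{J(\zeta_+)(x-\zeta_+)^2}.
\]
Here $\nu$ is a probability measure. We have $q-q_+=-(\zeta-\zeta_+)I$ and $1-I/I_+=(\zeta-\zeta_+)h$. Inserting these identities and the equation for $q_+^2$ into $\Phi_t(\zeta)-\Phi_t(\zeta_+)$ gives
\[
z-\lambda_{+,t}=(\zeta-\zeta_+)^2\big[q_+^2h-I(q+q_+-\zeta_+I)\big].
\]
For $x\le\lambda_+$, the larger of $|x-\zeta|$ and $|x-\zeta_+|$ is at least $c|x-\zeta_+-r|$. By the Cauchy--Schwarz inequality and \eqref{Jreal},
\begin{equation}\label{Ibound}
|I|\lesssim t\big(J(\zeta)^{1/2}+J(\zeta_+)^{1/2}\big)J(\zeta_++r)^{1/2}\lesssim\Big(\frac{t^2}{t^2+r}\Big)^{1/4}.
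\end{equation}
We claim that $|h|\sim(t^2+r)^{-1}$. If $r\ge C_1t^2$ with $C_1$ large, then $r|h|=|1-I/I_+|\sim1$ by \eqref{Ibound}. Let $r\le C_1t^2$. Then $|h|\le1/\sd(\zeta)\lesssim t^{-2}$. By \eqref{Jreal} we have $\nu(|x-\zeta_+|>y)\le4J(\zeta_++y)/J(\zeta_+)\lesssim t/\sqrt y$, so half of the mass of $\nu$ lies within distance $Ct^2$ of $\zeta$. Therefore $-\im h\gtrsim t^{-4}\im\zeta$, and also $\re h\gtrsim t^{-4}(\re\zeta-\lambda_+)$ if $\re\zeta>\lambda_+$. In either case $|h|\gtrsim t^{-4}\sd(\zeta)\gtrsim t^{-2}$, which proves the claim. Since \eqref{Ibound} gives $(t^2+r)|I|\lesssim\sqrt t$, we conclude that
\begin{equation}\label{factor}
z-\lambda_{+,t}=(1+o(1))(\zeta-\zeta_+)^2h,\qquad|z-\lambda_{+,t}|\sim\frac{r^2}{t^2+r}.
\end{equation}

{\bf Step 3: the density.} As $|g_1|\lesssim t^{-1/2}$, the measure $\rho_t$ is absolutely continuous on the interval in question. Consider boundary values at almost every $E<\lambda_{+,t}$ in that interval. By \eqref{zeta}, the density is comparable to $\im\zeta/t$, and $tJ(\zeta)\sim1$ whenever $\im\zeta>0$. We must show that $\im\zeta\sim t\sqrt\kappa$.

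If $\re\zeta\le\lambda_+$, then $\im\zeta=\sd(\zeta)\gtrsim t^2$. Hence $r\sim|\zeta-\lambda_+|\gtrsim t^2$, and $\kappa\sim r$ by \eqref{factor}. Now $tJ(\zeta)\sim1$ and \eqref{Jest} give $\im\zeta\sim t\sqrt r\sim t\sqrt\kappa$.

If $\re\zeta>\lambda_+$, then $h$ lies in the closed fourth quadrant. By \eqref{factor}, the argument of $\zeta-\zeta_+$ is within $o(1)$ of $[\pi/2,3\pi/4]$, so $\im\zeta\sim r>0$. Now $tJ(\zeta)\sim1$ and \eqref{Jest} give $|\zeta-\lambda_+|\sim t^2$. Hence $r\lesssim t^2$, and $r\sim t\sqrt\kappa$ by \eqref{factor}.

This proves the estimate on the density. Integrating it against the Poisson kernel gives the estimate on $\im m_t$.

{\bf Step 4: the norm of $\Pi$.} By \eqref{Mblock}, $\|\Pi\|\lesssim1/\sd(\zeta)$. The identity $\im\frac w{x-z}=\frac{(x+|z|)\im w}{|x-z|^2}$ shows that $\varrho\sim\im m_t$ on $\mathcal D$. Thus \eqref{zeta} and \eqref{Jest} give $\sd(\zeta)\gtrsim t^2+\eta+t\im m_t$. This is $\gtrsim\varpi$ unless $E-\lambda_{+,t}\ge C_2(t^2+\eta)$, with $C_2$ a large constant. In that case $r\gtrsim\kappa$ by \eqref{factor}, and $|I/I_+|\le1/4$ by \eqref{Ibound}. Then $z-\lambda_{+,t}=(1+o(1))(1-I/I_+)(\zeta-\zeta_+)$ gives $\sd(\zeta)\ge\re\zeta-\zeta_+\gtrsim\kappa$.
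\end{proof}

Let $\sigma_+=\lambda_{+,t}^{1/2}$, fix a large constant $C_0$, and define
\[
\mathcal W=\big\{w:\ (\lambda_{+,t}-3c_V/4)^{1/2}\le\re w\le C_0,\ n^{-3}\le\im w\le C_0\big\}.
\]
This set contains $z^{1/2}$ for all $z\in\mathcal D$. Integrating the density once more, we get
\begin{equation}\label{rhow}
\varrho(w)\sim\im\sqrt{w-\sigma_+},\qquad w\in\mathcal W.
\end{equation}

\begin{lemma}\label{lem_vertical}
If $w,w'\in\mathcal W$ have the same real part and $\im w\le\im w'$, then $\|M(w')u\|\lesssim(\log n)\|M(w)u\|$ for every vector $u$.
\end{lemma}

\begin{proof}
Primes refer to $w'$. The right side of \eqref{rhow} increases with $\im w$, so $\im\Omega_0\lesssim\eta_0'$ on the segment $[w,w']$. The last bound in \eqref{nev} then gives $\|\Omega_0'-\Omega_0\|\lesssim\eta_0'\log n$. Now use $M'=M+M'(\Omega_0'-\Omega_0)M$ and $\|M'\|\le1/\eta_0'$.
\end{proof}

\section{Proof of Theorem \ref{thm_local}}\label{sec_local}

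\subsection{Basic tools}

For $e=(i,\mu)$, let $\Delta_e=e_ie_\mu^\top+e_\mu e_i^\top$. For a real array $x=(x_e)$, define
\[
R\equiv R(s,x)=\Big(H_0+\tau\sum_ex_e\Delta_e-\Omega_s\Big)^{-1},\qquad \delta\equiv\delta(s,x)=\frac1n\tr P_1(R-M).
\]
Let $\chi=\sqrt nX$. We write $R_s$ and $\delta_s$ for the values at $x=\sqrt s\chi$. Then
\[
R_0=M,\qquad R_1=(H-w)^{-1}=wG,\qquad \delta_1=c_nw(m-m_t).
\]
We denote by $x+y1_e$ the array obtained by adding $y$ to $x_e$, and we set $\partial_e=\partial/\partial x_e$ and $\cH=\partial_s+\frac12\sum_e\partial_e^2$.

\begin{lemma}\label{lem_stein}
Let $f(s,x)$ be smooth and real, with derivatives up to order three bounded by $n^C$. Let $\sr=n^c$ for a constant $c>0$. Then for $0<s\le1$,
\[
\frac\dd{\dd s}\E f(s,\sqrt s\chi)\le\E(\cH f)(s,\sqrt s\chi)+C\sr^3\sum_e\E\sup_{|y|\le\sr}|\partial_e^3f(s,\sqrt s\chi+y1_e)|+n^{-10}.
\]
\end{lemma}

\begin{proof}
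The left side equals $\E\partial_sf+\frac1{2\sqrt s}\sum_e\E\chi_e\partial_ef$. Expand $\partial_ef$ and $\partial_e^2f$ around $x_e=0$, and use $\E\chi_e=0$ and $\E\chi_e^2=1$. This bounds $|s^{-1/2}\E\chi_e\partial_ef-\E\partial_e^2f|$ by $\E[(|\chi_e|+|\chi_e|^3)\sup|\partial_e^3f|]$, where the supremum is over $x_e$ between $0$ and $\sqrt s\chi_e$. The event $|\chi_e|>\sr$ is negligible by \eqref{moments}.
\end{proof}

We need two algebraic identities. Let $R^{\rm off}=P_1RP_2+P_2RP_1$. We have $\frac12\partial_e^2R=\tau^2R\Delta_eR\Delta_eR$ and
\[
\sum_e\Delta_eR\Delta_e=(\tr P_2R)P_1+(\tr P_1R)P_2+R^{\rm off},\qquad \partial_sR=-tR(g_2P_1+g_1P_2)R.
\]
By \eqref{traces}, $n^{-1}\tr P_2R-g_2=\delta\,\omega_1(s)/\omega_2(s)$. This gives the first identity,
\begin{equation}\label{heat}
\cH R=t\delta\,R\Big(\frac{\omega_1(s)}{\omega_2(s)}P_1+P_2\Big)R+\tau^2RR^{\rm off}R.
\end{equation}
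The second identity describes the dependence on one entry. Write $\Delta_e=U\sigma U^\top$, where $U=(e_i,e_\mu)$ and $\sigma=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$. The $2\times2$ matrix $\Gamma=\tau U^\top RU\sigma$ has trace and determinant
\[
T_e=2\tau R_{i\mu},\qquad D_e=\tau^2(R_{i\mu}^2-R_{ii}R_{\mu\mu}).
\]
We have $R(s,x+y1_e)=R-y\tau RU\sigma(1+y\Gamma)^{-1}U^\top R$ and $(1+y\Gamma)^{-1}=(1+yT_e-y\Gamma)/(1+T_ey+D_ey^2)$. Let $F=\tr B(R-M)$, where $B$ does not depend on $x$, and set $K=RBR$. Then
\begin{equation}\label{rational}
F(s,x+y1_e)-F(s,x)=a_1y+a_2y^2-\frac{(a_1D_e+a_2T_e)y^3+a_2D_ey^4}{1+T_ey+D_ey^2},
\end{equation}
where $a_1=-\tau\tr K\Delta_e$ and $a_2=\tau^2\tr K\Delta_eR\Delta_e$ are evaluated at $(s,x)$.

\subsection{The local laws along a characteristic}

For a constant $\alpha>0$, we call $w\in\mathcal W$ \emph{$\alpha$-admissible} if
\begin{equation}\label{adm}
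\tau^2\le n^{-2\alpha}\eta_0\eta_1.
\end{equation}
The parameter $L$ in the next proposition is needed only in Section \ref{sec_out}, and may be taken to be $1$ on a first reading.

\begin{proposition}\label{prop_flow}
Let $w$ be $\alpha$-admissible and $1\le L\le n^\alpha$. If $L>1$, assume in addition that
\begin{equation}\label{extra}
\tau\eta_s\|R_s^*R_s\|_\HS\prec\sqrt{\theta_s}/L,\qquad s\in[0,1].
\end{equation}
Then, uniformly in $s\in[0,1]$ and in deterministic $u,v\in\R^{p+n}$,
\[
|\delta_s|\prec\frac1{Ln\eta_s},\qquad|(R_s-M)_{uv}|\prec\tau\sqrt{\theta_s}\,\|Mu\|\|Mv\|.
\]
\end{proposition}

\begin{proof}
Fix $0<\e\le\min\{\alpha,\e_0\}/4$ and a large integer $N$. Constants may depend on both, and we abbreviate $\theta\equiv\theta_s\ge1$. Let $\mathcal V$ consist of $u$, $v$ and the standard basis vectors, each rescaled so that its image under $M$ has norm one. Let $\mathcal F$ be the family of the $O(n^2)$ functions $F=\tr B(R-M)$ given by
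\[
B=n^{-\e}L\eta_sP_1\quad\text{(averaged)},\qquad B=\frac{n^{-\e}}{\tau\sqrt\theta}\,v'u'^\top,\quad u',v'\in\mathcal V\quad\text{(anisotropic)}.
\]
Take a smooth, concave, nondecreasing function $\varphi$ that is the identity on $[0,1]$ and is constant on $[2,\infty)$. Define
\[
\cL_F=(1+|F|^2)^N,\qquad \cL=\sum_{F\in\mathcal F}\cL_F,\qquad\Lambda=n^{\e N},\qquad f=\Lambda\varphi(\cL/\Lambda).
\]
The derivatives of $f$ are polynomially bounded, since $\|R\|\le n^3$ and $\|M^{-1}\|\lesssim1$. We will prove that
\begin{equation}\label{gronwall}
\frac\dd{\dd s}\E f(s,\sqrt s\chi)\le Cn^{-\e/4}\theta_s\,\E f(s,\sqrt s\chi)+1.
\end{equation}
This suffices. Indeed, $\theta_s\le\min\{(1-s)^{-1},\theta_1\}$ gives $\int_0^1\theta_s\dd s\lesssim\log n$, and every $F$ vanishes at $(0,0)$. Hence $\E f\lesssim n^2$ for all $s$, and Markov's inequality gives $\bP(\cL\ge\Lambda)\lesssim n^{2-\e N}$. On the complementary event $|F|\le n^{\e/2}$ for every $F$. As $N$ and $\e$ are arbitrary, the proposition follows.

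{\bf Step 1: a priori bounds.} Let $\mathcal B=\{(s,x):\cL\le4\Lambda\}$. On $\mathcal B$ we have $\cL\le4f$ and $|F|\le n^\e$ for every $F$. By \eqref{adm}, it follows that
\begin{equation}\label{apriori1}
t|\delta|\le n^{2\e}\tau^2/\eta_s,\qquad|(R-M)_{u'v'}|\le n^{2\e}\tau\sqrt\theta\le\eta_0,\qquad u',v'\in\mathcal V.
\end{equation}
Together with \eqref{ward} and $\|M\|\le1/\eta_0$, this gives $\|Ru'\|^2\lesssim\theta$ and $|R_{u'\fa}|\le2$ for all $u'\in\mathcal V$. In particular, using \eqref{basic} and \eqref{adm},
\begin{equation}\label{apriori2}
\tau|R_{\fa\fb}|\le2\min\{\beta_\fa,\beta_\fb\}\le2n^{-\alpha},\qquad\tau\|Re_\fa\|\lesssim\sqrt\theta\,\beta_\fa,\qquad\tau\|R\|_\HS\lesssim\sqrt\theta.
\end{equation}
Next we claim that, for every $F$, the matrix $K=RBR$ satisfies
\begin{equation}\label{Kbounds}
\tau|K_{\fa\fb}|\lesssim n^{-\e},\qquad\tau\|K\|_\HS\lesssim n^{-\e/2}\sqrt\theta.
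\end{equation}
In the anisotropic case $\tau K=n^{-\e}\theta^{-1/2}(Rv')(Ru')^\top$, and both bounds are immediate. In the averaged case,
\[
\tau|K_{\fa\fb}|\le n^{-\e}L\tau\eta_s\|Re_\fa\|\|Re_\fb\|\lesssim n^{-\e}L\tau/\eta_0\le n^{-\e},\qquad\tau\|K\|_\HS\le n^{-\e}L\tau\eta_s\|R^*R\|_\HS.
\]
If $L=1$, the second bound follows from $\eta_s\|R^*R\|_\HS\le\|R\|_\HS$. If $L>1$, it holds at $x=\sqrt s\chi$ with high probability, by \eqref{extra}. We will use it only at that point, and the exceptional event contributes $O(n^{-10})$ to all expectations below.

{\bf Step 2: changing one entry.} Fix $(s,x)\in\mathcal B$. In the notation of \eqref{rational}, let $Q_e^F=|a_1|+|a_2|$ and $S_e=|T_e|+|D_e|$. By \eqref{apriori2},
\[
Q_e^F\lesssim\tau\big(|K_{i\mu}|+|K_{\mu i}|+\beta_\mu|K_{ii}|+\beta_i|K_{\mu\mu}|\big),\qquad S_e\lesssim\tau|R_{i\mu}|+\beta_i\beta_\mu.
\]
Hence \eqref{basic}, \eqref{apriori2} and \eqref{Kbounds} give
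\begin{equation}\label{QS}
Q_e^F\lesssim n^{-\e},\qquad S_e\lesssim n^{-\alpha},\qquad\sum_e(Q_e^F)^2\lesssim n^{-\e}\theta,\qquad\sum_eS_e^2\lesssim\theta.
\end{equation}
Let $\sr=n^{\e/30}$. On the complex disc $|y|\le2\sr$, the fraction in \eqref{rational} is analytic and $O(\sr^4Q_e^FS_e)$. By Cauchy's estimates, at the points $x+y1_e$ with $|y|\le\sr$ we have
\begin{equation}\label{Fder}
|\partial_eF|\lesssim\sr Q_e^F,\qquad|\partial_e^2F|\lesssim Q_e^F,\qquad|\partial_e^3F|\lesssim\sr Q_e^FS_e.
\end{equation}
In particular, each $F$ changes by $o(1)$ along this segment, and each $\cL_F$ by a factor $1+o(1)$. This conclusion uses only the entrywise bound in \eqref{Kbounds}, so it holds at every point of $\mathcal B$.

The chain rule gives $|\partial_e^3f|\lesssim|\partial_e^3\cL|+|\partial_e\cL||\partial_e^2\cL|/\cL+|\partial_e\cL|^3/\cL^2$. We insert \eqref{Fder} and use $(\sum_F\cL_FQ_e^F)^2\le\cL\sum_F\cL_F(Q_e^F)^2$ and $Q_e^F\le1$. By \eqref{QS} and the Cauchy--Schwarz inequality, we obtain
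\begin{equation}\label{third}
\sum_e\sup_{|y|\le\sr}|\partial_e^3f(s,x+y1_e)|\lesssim\sr^3\sum_F\cL_F\sum_e\big[(Q_e^F)^2+Q_e^FS_e\big]\lesssim\sr^3n^{-\e/2}\theta f(s,x).
\end{equation}
If $(s,x)\notin\mathcal B$, the left side of \eqref{third} vanishes. Indeed, if some point of a segment had $\cL\le2\Lambda$, then the previous paragraph, applied at that point, would give $\cL(s,x)\le4\Lambda$.

{\bf Step 3: the heat operator.} We claim that on $\mathcal B$,
\begin{equation}\label{drift}
\re(\overline F\,\cH F)\le Cn^{-\e/2}\theta\,(1+|F|^2).
\end{equation}
By \eqref{heat},
\[
\cH F=\tr(\partial_sB)(R-M)+t\delta\tr K\Big(\frac{\omega_1(s)}{\omega_2(s)}P_1+P_2\Big)+\tau^2\tr KR^{\rm off}.
\]
The third term is at most $\tau^2\|K\|_\HS\|R\|_\HS\lesssim n^{-\e/2}\theta$ in modulus. The second is at most $(1+Ct)\,t|\delta|\sum_\fa|K_{\fa\fa}|$.

In the anisotropic case, the first term is a negative multiple of $F$. Also $\sum_\fa|K_{\fa\fa}|\lesssim n^{-\e}\sqrt\theta/\tau$. By \eqref{apriori1} and \eqref{adm}, the second term is therefore $O(n^\e\theta\tau/\sqrt{\eta_0\eta_s})=O(n^{\e-\alpha}\theta)$.

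In the averaged case, $F=n^{1-\e}L\eta_s\delta$ and the first term equals $-(t\varrho/\eta_s)F$. By \eqref{ward},
\[
\sum_\fa|K_{\fa\fa}|\le n^{-\e}L\eta_s\sum_{i\le p}\|Re_i\|^2\le n^{1-\e}L(\varrho+|\delta|).
\]
So the second term is at most $(1+Ct)\,t(\varrho+|\delta|)|F|/\eta_s$, and its leading part is cancelled by the first term. Since $t\varrho/\eta_s\le\theta$ and $t|\delta|/\eta_s\le n^{2\e-2\alpha}\theta$, the two terms together contribute at most $C(t+n^{2\e-2\alpha})\theta|F|^2$ to the left side of \eqref{drift}. This proves \eqref{drift}.

By the chain rule, \eqref{drift} and \eqref{QS},
\[
\cH\cL_F\le\frac{2N\cL_F}{1+|F|^2}\re(\overline F\,\cH F)+C\cL_F\sum_e(Q_e^F)^2\le Cn^{-\e/2}\theta\,\cL_F\qquad\text{on }\mathcal B.
\]
Since $\varphi$ is concave, $\cH f\le\varphi'(\cL/\Lambda)\cH\cL$. Here $0\le\varphi'\le1$, and $\varphi'(\cL/\Lambda)=0$ outside $\mathcal B$. Hence $\cH f\le Cn^{-\e/2}\theta f$. Inserting this bound and \eqref{third} into Lemma \ref{lem_stein}, and noting that $\sr^6n^{-\e/2}\le n^{-\e/4}$, we get \eqref{gronwall}.
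\end{proof}

\subsection{Extension to all scales}

\begin{proposition}\label{prop_all}
Uniformly in $w\in\mathcal W$ and in deterministic $u,v\in\C^{p+n}$,
\begin{equation}\label{allscales}
|\delta_1|\prec\frac1{n\eta_1},\qquad|(R_1-M)_{uv}|\prec\Big(\tau\sqrt{\theta_1}+\frac{\tau^2}{\eta_1}\Big)\|Mu\|\|Mv\|.
\end{equation}
\end{proposition}

\begin{proof}
The matrix $\im M$ is real symmetric, so \eqref{ward} gives $\|Mu\|^2\sim\|M\re u\|^2+\|M\im u\|^2$. By linearity and polarization, we may therefore take $u=v$ real. Fix a small $\alpha>0$. For $\alpha$-admissible $w$, we apply Proposition \ref{prop_flow} with $L=1$. Otherwise, there is a point $w'\in\mathcal W$ directly above $w$ with $\eta_0'\eta_1'=n^{2\alpha}\tau^2$. For any $h$ as in \eqref{nev},
\[
|h(w)-h(w')|\le\int_{\eta_1}^{\eta_1'}\frac{\eta_1'\im h(w')}{y^2}\,\dd y\le\frac{\eta_1'}{\eta_1}\im h(w').
\]
For $h=g_1$ and $h=n^{-1}\tr P_1R_1$, Proposition \ref{prop_flow} at $w'$ gives $\im h(w')\prec\eta_0'/t$. Hence $|\delta_1(w)|\prec n^{2\alpha}/(n\eta_1)$. For $h=M_{uu}$ and $h=(R_1)_{uu}$, it gives $\im h(w')\prec\eta_0'\|M(w')u\|^2$. Hence, by Lemma \ref{lem_vertical}, $|(R_1-M)_{uu}(w)|\prec n^{2\alpha}\tau^2\eta_1^{-1}\|M(w)u\|^2$. Since $\alpha$ is arbitrary, the claim follows.
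\end{proof}

On $\mathcal D$ we have $|w|\sim1$, $\eta_1\sim\eta$ and $\varrho\sim\im m_t$. Since $\tau^2\theta_1=t/n+t^2\varrho/(n\eta_1)$, the estimates \eqref{allscales} are \eqref{aver} and \eqref{aniso}.

\subsection{Outside the spectrum}\label{sec_out}

\begin{proposition}\label{prop_out}
For every $\e>0$, we have $\lambda_1\le\lambda_{+,t}+n^{-2/3+\e}$ with high probability.
\end{proposition}

\begin{proof}
Since $\|X\|\prec1$, we have $\|H\|\le C_0$ with high probability. Take $\e$ small, let $\alpha=\e/10$, and let $n^{-2/3+\e}\le d\le C_0-\sigma_+$. Define
\[
\eta_1=n^{2\alpha-1/2}d^{1/4},\qquad w=\sigma_++d+\ii\eta_1,\qquad w'=\sigma_++d+\ii n^{2\alpha}\eta_1.
\]
By a union bound over $d$, it suffices to show that with high probability $H$ has no eigenvalue within $\eta_1$ of $\re w$.

We have $\eta_1'/d\le n^{-3\alpha}$, and $n\eta_1\varrho\sim n^{4\alpha}$ by \eqref{rhow}. The Poisson kernel $y/(x^2+y^2)$ increases in $y$ for $y\le|x|$, so $\eta_s'\ge\eta_s$. Thus $w$ and $w'$ are both $\alpha$-admissible. For fixed $s$ and $X$, the function $w\mapsto R_s(w)$ is analytic on $\C_+$ with nonnegative imaginary part. Applying \eqref{nev} to its quadratic forms, we get
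\[
A_s:=\im R_s(w)-n^{-2\alpha}\im R_s(w')\ge0.
\]
The function $\tr M=n(g_1+g_2)$ is the Stieltjes transform of a positive measure on $[-\sigma_+,\sigma_+]$. For $x$ in this interval,
\[
\frac{\eta_1}{|x-w|^2}-\frac{\eta_1}{|x-w'|^2}\le\Big(\frac{\eta_1'}d\Big)^2\frac{\eta_1}{|x-w|^2}.
\]
Hence $\tr A_0\lesssim n^{1-6\alpha}\varrho$. By \eqref{traces} we have $|\tr(R_s-M)|\lesssim n|\delta_s|$, and so
\begin{equation}\label{trA}
\tr A_s\lesssim n^{1-6\alpha}\varrho+n|\delta_s(w)|+n^{1-2\alpha}|\delta_s(w')|.
\end{equation}

Proposition \ref{prop_flow} with $L=1$ now gives $\tr A_s\prec n^{1-6\alpha}\varrho+1/\eta_s$. With \eqref{ward}, it also gives $\tau^2\|R_s\|_\HS^2\prec\theta_s$. Since $\eta_sR_s^*R_s\le\im R_s\le A_s+n^{-2\alpha}/\eta_s$ and $\|R_s\|\le1/\eta_s$, we find
\[
\tau^2\eta_s^2\|R_s^*R_s\|_\HS^2\le\frac{\tau^2}{\eta_s}\tr A_s+n^{-2\alpha}\tau^2\|R_s\|_\HS^2\prec n^{-6\alpha}\frac{t\varrho}{\eta_s}+\frac{\tau^2}{\eta_s^2}+n^{-2\alpha}\theta_s\lesssim n^{-2\alpha}\theta_s.
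\]
This is \eqref{extra} with $L=n^\alpha$. A second application of Proposition \ref{prop_flow} gives $n|\delta_1(w)|\prec n^{-\alpha}/\eta_1$, and then \eqref{trA} gives $\tr A_1\prec n^{-\alpha}/\eta_1$.

On the other hand, each eigenvalue $x$ of $H$ contributes $\eta_1|x-w|^{-2}-\eta_1|x-w'|^{-2}\ge0$ to $\tr A_1$. The contribution is at least $1/(3\eta_1)$ if $|x-\re w|\le\eta_1$. So with high probability there is no such eigenvalue.
\end{proof}

\begin{proof}[Proof of \eqref{averout}]
By \eqref{aver}, we may assume that $\eta\le\kappa/4$, so that $\kappa\gtrsim n^{-2/3+\vartheta}$. By Proposition \ref{prop_out}, with high probability $h=m-m_t$ is analytic and $O(1/\kappa)$ on the disc $|z'-E|\le\kappa/2$. On the boundary circle we have $|h(z')|\prec1/(n|\im z'|)$. This follows from \eqref{allscales} and reflection when $|\im z'|\ge n^{-2}$, and from $|h|\lesssim1/\kappa$ otherwise. On the same circle, $|(z'-E)^2-\kappa^2/4|=\kappa|\im z'|$. The maximum principle applied to $((z'-E)^2-\kappa^2/4)h(z')$ therefore gives $\kappa^2|h(z)|\prec\kappa/n$. This completes the proof of Theorem \ref{thm_local}.
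\end{proof}

\section{Proof of Theorem \ref{thm_edge}}\label{sec_edge}

\subsection{Rigidity}

For a probability measure $\nu$ with Stieltjes transform $m_\nu$, let $\Theta_\nu(z)=\pi^{-1}\im\int\log(z-x)\,\nu(\dd x)$. The derivative of this integral is $-m_\nu(z)$, and $\Theta_\nu$ vanishes at real points to the right of the support. Moreover,
\[
|\Theta_\nu(E+\ii/n)-\nu((E,\infty))|\lesssim\int\frac{\nu(\dd x)}{1+n|x-E|}\lesssim\frac1n\int_{1/n}^\infty\frac{\im m_\nu(E+\ii y)}y\,\dd y.
\]
Let $|E-\lambda_{+,t}|\le3c_V/4$. By \eqref{aver}, the right side is $\prec1/n$ both for $\rho_t$ and for the empirical spectral distribution of $Y_tY_t^\top$. By Proposition \ref{prop_out}, with high probability both supports lie at distance $\gtrsim1$ to the left of $E'=\lambda_{+,t}+c_V/2$. We integrate $m-m_t$ along the polygonal path through $E+\ii/n$, $E+\ii$, $E'+\ii$ and $E'$. We use \eqref{aver} where the imaginary part is at least $1/n$, and $|m-m_t|\lesssim1$ on the remaining piece. This gives
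\begin{equation}\label{count}
\big|\#\{j:\lambda_j>E\}-p\rho_t((E,\infty))\big|\prec1.
\end{equation}

By Lemma \ref{lem_edge}, $\lambda_{+,t}-\gamma_k\sim((k-1)/n)^{2/3}$. Let $\ell=n^{-2/3+2\e}k^{-1/3}$ with $\e$ small. Then $p\rho_t([\gamma_k-\ell,\gamma_k])\gtrsim n^{2\e}$, so \eqref{count} gives $\lambda_k\ge\gamma_k-\ell$ with high probability. If $\gamma_k+\ell\le\lambda_{+,t}$, the same argument gives $\lambda_k\le\gamma_k+\ell$. Otherwise $k\lesssim n^{2\e}$, and Proposition \ref{prop_out} gives $\lambda_k\le\lambda_{+,t}+n^{-2/3+\e}\le\gamma_k+C\ell$. This proves (1).

\subsection{Delocalization}

Let $w=z_k^{1/2}$ and $w'=\re w+\ii n^{-2/3+\e}k^{-1/3}$. Since $\eta_l\lesssim n^{-2/3}k^{-1/3}$, the point $w'$ lies above $w$, and rigidity gives $|\sqrt{\lambda_k}-\re w'|\le\eta_1'$ with high probability. By \eqref{rhow} and $t\ge n^{-1/3}$,
\[
\eta_0'\eta_1'\lesssim\eta_1'^2+t\eta_1'\big((k/n)^{2/3}+\eta_1'\big)^{1/2}\lesssim n^{2\e}\tau^2.
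\]
The vector $(\boldsymbol\xi_k,\boldsymbol\zeta_k)/\sqrt2$ is a unit eigenvector of $H$ with eigenvalue $\sqrt{\lambda_k}$. Using \eqref{allscales}, \eqref{ward}, the bound $\tau\sqrt{\theta_1}\le\eta_0+\tau^2/\eta_1$ and Lemma \ref{lem_vertical}, we get with high probability
\[
|u^\top\boldsymbol\xi_k|^2\le4\eta_1'\im(R_1)_{uu}(w')\prec(\eta_0'\eta_1'+\tau^2)\|M(w')u\|^2\prec n^{2\e}\tau^2\|M(w)u\|^2.
\]
The same bound holds for $\boldsymbol\zeta_k$. This proves (2).

\subsection{Edge universality}

Let $\e=\e_0/100$, $\ell=n^{-2/3-\e}$ and $\eta_1=n^{-2/3-4\e}$. It suffices to prove that for every $E_1\in\R$,
\begin{equation}\label{goal}
\bP(\sqrt{\lambda_1}\le E_1-\ell)\le\bP^G(\sqrt{\lambda_1}\le E_1)+n^{-c},
\end{equation}
together with the same inequality with $\bP$ and $\bP^G$ exchanged. By rigidity, we may assume that $|E_1-\sigma_+|\le n^{-2/3+\e}$. Set $E_2=\sigma_++2n^{-2/3+\e}$ and
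\[
\mathcal N=\frac1\pi\int_{E_1}^{E_2}\im\tr(H-E-\ii\eta_1)^{-1}\dd E.
\]
If $\sqrt{\lambda_1}\in[E_1,E_2]$, then $\mathcal N\ge1/3$. On the event $\sqrt{\lambda_1}\le E_1-\ell$, the estimates \eqref{allscales} and \eqref{rhow} give
\[
\mathcal N\le\frac{\eta_1}\ell\int_{E_1}^{E_2}\im\tr(H-E-\ii\ell)^{-1}\dd E\prec n^{-3\e}\cdot n^{-2/3+\e}\cdot n^{2/3+\e}=n^{-\e}.
\]
Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/3,\infty)$. Using also Proposition \ref{prop_out}, we obtain
\[
\bP(\sqrt{\lambda_1}\le E_1-\ell)-n^{-1}\le\E\psi(\mathcal N)\le\bP(\sqrt{\lambda_1}\le E_1)+n^{-1}.
\]
It remains to show that $|\E\psi(\mathcal N)-\E^G\psi(\mathcal N)|\lesssim n^{-\e_0/4}$.

We replace the entries of $\chi$ by Gaussian ones, one at a time. All the intermediate matrices satisfy \eqref{moments} with common constants, so \eqref{allscales} holds for them uniformly. At the two points $w_j=E_j+\ii\eta_1$, \eqref{rhow} and Lemma \ref{lem_edge} give
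\[
\eta_0+\tau^2/\eta_1\lesssim tn^{-1/3+4\e},\qquad\|M\|\lesssim t^{-2},\qquad\beta_\fa\lesssim\tau/t^2\le n^{-3\e_0/4}.
\]
Recall that $n^{-1/3}/t\le n^{-\e_0/2}$. By \eqref{allscales} and \eqref{ward}, at both points we have with high probability
\begin{equation}\label{entries}
\tau|(R_1)_{\fa\fb}|\le2\sqrt{\beta_\fa\beta_\fb},\qquad\tau|\im(R_1)_{\fa\fb}|\le n^{-\e_0/4}\sqrt{\beta_\fa\beta_\fb}.
\end{equation}
Adding $y$ to $\chi_e$ multiplies $\det(H-w)$ by $1+T_ey+D_ey^2$. Since $\tr(H-w)^{-1}=-\partial_w\log\det(H-w)$, this changes $\mathcal N$ by
\[
-\frac1\pi\im\log(1+T_ey+D_ey^2)\Big|_{w=w_1}^{w=w_2}.
\]
Let $b_e$ be the larger of the two values of $\sqrt{\beta_i\beta_\mu}$. By \eqref{entries}, the numbers $T_e/b_e$ and $D_e/b_e^2$ are bounded and have imaginary parts $O(n^{-\e_0/4})$. The logarithm is analytic in these two numbers and in $b_ey$, and it is real when all three are real. Hence, for real $|y|\le n^\e$,
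\[
|\partial_y^j\mathcal N|\lesssim n^{-\e_0/4}b_e^j\quad(1\le j\le4),\qquad|\partial_y^4\psi(\mathcal N)|\lesssim n^{-\e_0/4}b_e^4.
\]
Now expand $\psi(\mathcal N)$ to third order around $\chi_e=0$, for each of the two matrices that differ at $e$. The Taylor polynomials have equal expectations, because the first three moments agree. The expected remainders are $O(n^{-\e_0/4}b_e^4+n^{-10})$: we have $|\chi_e|\le n^\e$ and \eqref{entries} with high probability, and the derivatives are polynomially bounded on the exceptional event. Finally, $\sum_eb_e^4\lesssim1$ by \eqref{basic}. Summing over $e$ proves \eqref{goal} and its counterpart, and hence (3). \qed

\end{document}
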